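\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\gS}{\mathfrak S}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Discrete inverse scattering: a short proof]
{A short proof of the discrete inverse scattering theorem on a half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korotyaev showed that square integrable potentials supported in $[0,1]$
and without bound states are parametrized by a discrete set of values of
the phase shift, and are recovered by an infinite determinant. We give a
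short proof that uses no result of inverse spectral theory. One residue
argument gives both uniqueness and the nonvanishing of the determinant.
One differential identity and Gronwall's inequality give existence.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $T_q=-\frac{d^2}{dx^2}+q$ act in $L^2(\R_+)$ with the Dirichlet
condition at $0$. The potential is taken from the class $\cL^2$ of real
square integrable functions vanishing for $x>1$. Let $f_+(x,k)$ solve
$-f''+qf=k^2f$ and equal $e^{ikx}$ for $x\ge1$. The Jost function is
$\psi(k)=f_+(0,k)$. We need the following basic facts about it, see
\cite[Ch.~3]{M86}. It is entire, has no zeros for $k>0$, and tends to $1$
as $k\to+\infty$. It has no zeros in the open upper half-plane $\C_+$ iff
$T_q\ge0$. We put
$$
\cL_+^2=\{q\in\cL^2:\ \psi(k)\ne0\ \text{for all}\ k\in\C_+\}.
$$
The phase shift $\xi$ is the continuous function on $(0,\infty)$ such that
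$\psi=|\psi|e^{i\xi}$ and $\xi(+\infty)=0$. Thus the S-matrix equals
$e^{-2i\xi}$. We write $\xi(0)=\xi(+0)$.

Korotyaev \cite[Theorem 1.3]{K20} parametrized $\cL_+^2$ by a discrete set
of values of $\xi$ and gave a formula for $q$. His proof converts these
values into two Sturm--Liouville spectra, and then quotes from \cite{K19}
the solution of the two-spectra problem, where the difficulty lies.
Uniqueness in that problem is due to Borg \cite{B46}, see also Levinson
\cite{L49}. Marchenko and Ostrovskii \cite{MO75} characterized the two
spectra by means of inverse scattering. The formula in \cite{K19} is
adapted from that of P\"oschel and Trubowitz \cite[p.~117]{PT87} for even
potentials. They show that the spectral mapping is a local analytic
isomorphism, using bases of squared eigenfunctions and the inverse function
theorem, and then move the eigenvalues one at a time by Darboux
transformations.

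Our goal is to prove the whole theorem, including its two-spectra part,
without these tools. We write down the determinant and check that it gives
the required potential. From Sturm--Liouville theory we quote only the
three facts (A)--(C) of Section 2.1, which concern the direct problem.

\subsection{Main results}
Put $p_n^o=\pi n/2$, $\g_n^o=(p_n^o)^2$ and $\{u,v\}=uv'-u'v$. For a real
$v\in L^2(0,2)$ let $\la_1(v)<\la_2(v)<\dots$ be the eigenvalues of
$$
-y''+vy=\la y,\qquad y(0)=y(2)=0.
$$
We call $v$ even if $v(x)=v(2-x)$. For $q\in\cL^2$ let $\tilde q$ be the
even function on $(0,2)$ that coincides with $q$ on $(0,1)$. The next
statement is contained in \cite{K20}; we give an independent proof.

\begin{proposition}\label{P}
Let $q\in\cL^2$. Then $q\in\cL_+^2$ iff $\la_1(\tilde q)\ge0$. In this
case, for each $n\ge1$, the only solution $k\ge0$ of $k-\xi(k)=p_n^o$ is
$p_n=\sqrt{\la_n(\tilde q)}$.
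\end{proposition}

The phase mapping $\phi(q)=(\s_o,\s)$, $\s=(\s_n)_1^\infty$, is defined on
$\cL_+^2$ by
$$
\s_o=\int_0^1q\,dx,\qquad \xi(p_n)=\frac{\s_o+\s_n}{2p_n^o}.
$$
The set of spectral data is
$$
\gS_o=\Big\{(\s_o,\s)\in\R\oplus\ell^2:\ 0\le p_1<p_2<\dots,\ \text{where}\
p_n=p_n^o+\frac{\s_o+\s_n}{2p_n^o}\Big\}.
$$
With each of its points we associate the numbers $\g_n=p_n^2-\s_o$ and
\begin{equation}\label{w}
w_n(x)=\cos\sqrt{\g_n}\,x+\frac{(-1)^n-\cos2\sqrt{\g_n}}{\sin2\sqrt{\g_n}}
\sin\sqrt{\g_n}\,x,
\end{equation}
\begin{equation}\label{Om}
\Omega_{nj}(x)=\frac{\g_n-\g_n^o}{\g_n-\g_j^o}
\Big\{w_n,\frac{\sin p_j^ox}{p_j^o}\Big\},\qquad
\Gamma=\prod_{j>n\ge1}\frac{\g_n-\g_j^o}{\g_n-\g_j}\cdot
\frac{\g_n^o-\g_j}{\g_n^o-\g_j^o}.
\end{equation}

\begin{theorem}[Korotyaev]\label{T1}
The mapping $\phi:\cL_+^2\to\gS_o$ is a bijection. The potential with data
$(\s_o,\s)\in\gS_o$ is
\begin{equation}\label{q}
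q(x)=\s_o-2\frac{d^2}{dx^2}\log\big(\Gamma\det\Omega(x)\big)
\qquad\text{for a.e. } x\in(0,1).
\end{equation}
\end{theorem}

\noindent{\bf Remarks.} 1) Removable singularities are filled in by
continuity. In particular, $\Omega_{nj}=\delta_{nj}$ if $\g_n=\g_n^o$. Call
$\g$ regular if $\g_n\ne\g_j^o$ whenever $n\ne j$. We show that in this case
$\Omega(x)-I$ is of trace class and $\Gamma$ converges. Otherwise
$\Gamma=0$ and finitely many rows of $\Omega$ have poles. Then
$\Gamma\det\Omega$ means the limit under perturbation of the corresponding
$\g_n$, and we show that this limit exists.

2) In \cite{K20} the first numerator in $\Gamma$ is printed as
$\g_n-\g_n^o$, which would make the product vanish. We have corrected this
misprint. The role of $\Gamma$ is only to normalize: $\Gamma\det\Omega(0)=1$.

\medskip

The proof replaces $\Omega$ by a matrix without singularities. Let
\begin{equation}\label{g}
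\g_1<\g_2<\dots,\qquad \g_n=\g_n^o+\ve_n,\qquad (\ve_n)_1^\infty\in\ell^2,
\end{equation}
be any real sequence. Define the real functions
$$
e_n(t)=\sin p_n^ot,\qquad
s_n(t)=p_n^o\,\frac{\sin\sqrt{\g_n}\,t}{\sqrt{\g_n}},\qquad
r_n(t)=(-1)^{n+1}s_n(2-t),
$$
and the matrix $M(x)$, $x\in[0,2]$, with entries
\begin{equation}\label{M}
M_{nj}(x)=\int_0^xs_ne_j\,dt+\int_x^2r_ne_j\,dt,\qquad n,j\ge1.
\end{equation}

\begin{theorem}\label{T2}
Let \eqref{g} hold. Then $M(x)-I$ is of trace class, and $D(x)=\det M(x)$
is continuous and has no zeros on $[0,2]$. The function
$v=-2(\log|D|)''$ belongs to $L^2(0,2)$ and has zero mean. It is the unique
real even potential in $L^2(0,2)$ with $\la_n(v)=\g_n$ for all $n\ge1$.
\end{theorem}

\noindent{\bf Remarks.} 1) The correspondence between $\g$ and $v$ is known
\cite{MO75}, \cite{PT87}. Our contribution is the proof.

2) The closest earlier work is by Cardona-Gutierrez, Kravchenko and Torba
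\cite{CKT26}. For Robin--Robin and Robin--Dirichlet conditions they glue
trigonometric functions at a point $x$, as in \eqref{M}, prove that these
form a Riesz basis, and recover the potential from the analogue of equation
\eqref{K} below. They start from a given potential: their completeness
proof uses its solutions, and they take existence from the classical
characterization theorem. Here $M(x)$ is inverted before any potential is
known, and this is what yields existence.

3) Lemma \ref{L1} is the residue argument of the uniqueness proof for even
potentials in \cite[Ch.~3]{PT87}, stated without reference to a potential;
compare also the coupling problem of Eckhardt \cite{E16}. The computation
in Lemma \ref{L3} is of the kind used for matrix Darboux transformations
\cite{M88}, \cite{S09}. The function $K$ below is a transformation kernel,
and the use of its wave equation is classical \cite{GL51}, \cite{RS92}.

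\medskip

\noindent{\bf Example.} Take $\s_o=0$, $p_1=0$ and $p_n=p_n^o$ for $n\ge2$.
Then $w_1=1-x$ and $\Gamma=1$, so that
$q=-2\big(\log\big[(1-x)\cos\frac{\pi x}2+\frac2\pi\sin\frac{\pi x}2\big]\big)''$
on $(0,1)$.

\medskip

Section 2.1 contains the quoted facts and the residue lemma, Section 2.2
the study of $M$, and Section 2.3 the proofs of the three statements above.

\section{Proof of main theorems}

\subsection{Preliminaries}
For a real $v\in L^2(0,2)$ let $\vp(x,\la,v)$ solve $-\vp''+v\vp=\la\vp$
with $\vp(0)=0$ and $\vp'(0)=1$. The following facts are in
\cite[Ch.~1, 2]{PT87}, after a rescaling of the interval.

\begin{itemize}
\item[(A)] $\vp$ and $\vp'$ are entire in $\la$, and
$\vp(x,k^2,v)=\frac{\sin kx}{k}+O(|k|^{-2}e^{x|\Im k|})$ for $|k|\ge1$.
\item[(B)] The eigenvalue $\la_n(v)$ is simple, its eigenfunction has $n-1$
zeros in $(0,2)$, and
$\big(\la_n(v)-\g_n^o-\frac12\int_0^2v\,dx\big)_1^\infty\in\ell^2$.
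\item[(C)] If $v_N\to v$ weakly in $L^2(0,2)$, then
$\vp(2,\la,v_N)\to\vp(2,\la,v)$ for each $\la$.
\end{itemize}
If $v$ is even, then by simplicity each eigenfunction is symmetric or
antisymmetric about $x=1$. Counting its zeros gives
\begin{equation}\label{sym}
\vp(2-x,\la_n,v)=(-1)^{n+1}\vp(x,\la_n,v).
\end{equation}

We also use the standard properties of $\det(I+A)$ for $A$ of trace class
\cite[Ch.~IV]{GK69}. It is continuous in the trace norm, uniformly on
bounded sets. It is the limit of the determinants of the upper left
$N\times N$ sections. It vanishes iff $I+A$ is not invertible.

Until the end of Section 2.2 we fix a sequence \eqref{g}.

\begin{lemma}\label{L1}
Let $x\in[0,2]$. Let $U,V$ be entire functions, real on $\R$, such that
$V(\g_n)=(-1)^nU(\g_n)$ for all $n\ge1$ and
\begin{equation}\label{UV}
U(k^2)=O(|k|^{-2}e^{x|\Im k|}),\qquad
V(k^2)=O(|k|^{-2}e^{(2-x)|\Im k|}),\qquad |k|\ge1.
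\end{equation}
Then $U=V=0$.
\end{lemma}

\noindent{\bf Proof.} The entire function
$$
\Delta(\la)=2\prod_{n\ge1}\frac{\g_n-\la}{\g_n^o}
=\frac{\sin2k}{k}\prod_{n\ge1}\Big(1+\frac{\ve_n}{\g_n^o-\la}\Big),
\qquad\la=k^2,
$$
is real on $\R$. Its zeros are the $\g_n$ and they are simple, so the
numbers $\Delta'(\g_n)$ alternate in sign. On the circles
$|k|=\frac\pi2(N+\frac12)$, $N\ge1$, we have
$|\g_n^o-\la|\ge|k|\,|N+\frac12-n|$. By the Cauchy--Schwarz inequality the
last product is $1+O(1/N)$ there. Hence
$|\Delta|\ge c|k|^{-1}e^{2|\Im k|}$ on these circles for large $N$, with
$c>0$.

Thus $UV/\Delta=O(N^{-3})$ on circles of length $O(N^2)$ in the
$\la$-plane, and the sum of the enclosed residues tends to $0$. The
residues $(-1)^nU(\g_n)^2/\Delta'(\g_n)$ all have the same sign, so they
all vanish. Therefore $U/\Delta$ and $V/\Delta$ are entire. They are
$O(1/N)$ on the circles, and the maximum principle finishes the proof. \qed

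\subsection{The matrix $M$}
Put $d_n=s_n-r_n$ and $\eta_n=|\ve_n|/n$. Note that $\sum\eta_n<\infty$.
Below $C$ denotes constants that depend only on the sequence $\g$.

The functions $s_n$ are uniformly bounded on $[0,2]$, and variation of
constants gives
$$
s_n(t)-e_n(t)=-\frac{\ve_n}{p_n^o}\int_0^t\sin\big(p_n^o(t-y)\big)s_n(y)\,dy.
$$
Since $e_n(t)=(-1)^{n+1}e_n(2-t)$, it follows that on $[0,2]$
\begin{equation}\label{est}
|s_n-e_n|+|r_n-e_n|\le C\eta_n,\qquad |d_n|\le C\eta_n,\qquad
|d_n'|\le C|\ve_n|.
\end{equation}
The $e_j$ form an orthonormal basis of $L^2(0,2)$. The $n$-th row of
$M(x)-I$ lists the coefficients in this basis of the function equal to
$s_n-e_n$ on $(0,x)$ and to $r_n-e_n$ on $(x,2)$. So this row is continuous
in $x$ as an element of $\ell^2$, and
\begin{equation}\label{row}
\big|\big((M(x)-I)c\big)_n\big|\le C\eta_n\|c\|,\qquad c\in\ell^2.
\end{equation}
We also have
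\begin{equation}\label{id}
M_{nj}'=d_ne_j,\qquad (\g_n-\g_j^o)M_{nj}=\{d_n,e_j\},\qquad
M_{nj}(2-x)=(-1)^{n+j}M_{nj}(x).
\end{equation}
The first identity is clear. The second holds because
$\{y,e_j\}'=(\g_n-\g_j^o)ye_j$ for $y=s_n$ and $y=r_n$, while
$\{s_n,e_j\}(0)=\{r_n,e_j\}(2)=0$. The third follows from the substitution
$t\to2-t$.

Let $M_N$ be the upper left $N\times N$ section of $M$, and $D_N=\det M_N$.

\begin{lemma}\label{L2}
The operator $M(x)-I$ is of trace class and is continuous in $x$ in the
trace norm, and $M(x)$ is invertible for each $x\in[0,2]$. Moreover,
$D_N\to D$ uniformly, and $\|M_N(x)^{-1}\|\le C$ for all $x$ and all large
$N$.
\end{lemma}

\noindent{\bf Proof.} By \eqref{row}, the rows of $M(x)-I$ are operators of
rank at most one whose sum converges in the trace norm, uniformly in $x$.
This gives the first two claims.

By the Fredholm alternative, invertibility follows if $M(x)c=0$ has no real
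solution $c\ne0$. For a solution, \eqref{row} gives
$|c_n|\le C\eta_n\|c\|$. Hence $(nc_n)_1^\infty\in\ell^2$, and
$f=\sum c_je_j$ belongs to $H^1(0,2)$. Put
$$
U(k^2)=\int_0^xf(t)\frac{\sin kt}{k}\,dt,\qquad
V(k^2)=\int_x^2f(t)\frac{\sin k(2-t)}{k}\,dt.
$$
Integration by parts gives \eqref{UV}, and the equation $M(x)c=0$ says that
$V(\g_n)=(-1)^nU(\g_n)$. By Lemma \ref{L1} both sine transforms vanish, so
$f=0$ and $c=0$. By continuity, $\|M(x)^{-1}\|\le C$ on $[0,2]$.

Now replace the rows of $M$ with $n>N$ by those of $I$. The resulting
operators converge to $M$ in the trace norm, uniformly in $x$. They are
block triangular with diagonal blocks $M_N$ and $I$. This gives the last
two claims. \qed

\medskip

Fix a large $N$. Define smooth functions $g=(g_j)_1^N$ and $K$ by
\begin{equation}\label{K}
M_N(x)g(x)=d(x),\quad d=(d_n)_1^N,\qquad
K(x,t)=\sum_{j\le N}g_j(x)e_j(t),
\end{equation}
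where $x\in[0,2]$ and $t\in\R$. By \eqref{id},
$(\log|D_N|)'=\operatorname{Tr}(M_N^{-1}M_N')=K(x,x)$. We put
$$
v_N=-2(\log|D_N|)''=-2\sum_{j\le N}(g_je_j)'.
$$

\begin{lemma}\label{L3}
We have $K_{xx}-K_{tt}=v_N(x)K$, and $\vp(2,\g_n,v_N)=0$ for $n\le N$.
\end{lemma}

\noindent{\bf Proof.} Suppose that functions $y,J_1,\dots,J_N$ satisfy
\begin{equation}\label{J}
y''=-\g_ny,\qquad J_j'=ye_j,\qquad (\g_n-\g_j^o)J_j=\{y,e_j\}.
\end{equation}
Then $J_j''+(\g_n-\g_j^o)J_j=2ye_j'$, and therefore
$$
(g_jJ_j)''+\g_ng_jJ_j=(g_j''+\g_j^og_j)J_j+2y(g_je_j)'.
$$
Summing over $j\le N$, we see that $Y=y-\sum g_jJ_j$ satisfies
\begin{equation}\label{Y}
-Y''+v_NY-\g_nY=\sum_{j\le N}J_j\rho_j,\qquad
\rho_j=g_j''+\g_j^og_j-v_Ng_j.
\end{equation}
We apply this identity twice, for each $n\le N$.

First take $y=d_n$ and $J_j=M_{nj}$, which is allowed by \eqref{id}. Then
$Y=0$ by \eqref{K}, so \eqref{Y} reads $M_N\rho=0$. Hence $\rho=0$, and this
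is the equation for $K$.

Next take $y=s_n$ and $J_j=\int_0^xs_ne_j\,dt$. Then \eqref{J} holds,
$Y(0)=0$ and $Y'(0)=p_n^o$. Since $\rho=0$, we get
$Y=p_n^o\,\vp(\cdot,\g_n,v_N)$. Finally $J_j(2)=M_{nj}(2)$, so \eqref{K}
gives $Y(2)=s_n(2)-d_n(2)=r_n(2)=0$. \qed

\begin{lemma}\label{L4}
We have $\|v_N\|_{L^2(0,2)}\le C$ for all large $N$.
\end{lemma}

\noindent{\bf Proof.} Lemma \ref{L2} and \eqref{est} give $\|g(x)\|\le C$.
Writing $g=d-(M_N-I)g$ and using \eqref{row}, we improve this to
$|g_n(x)|\le C\eta_n$. Hence $|K|\le C$. Since $M_N'(0)=0$, we also have
$g'(0)=M_N(0)^{-1}d'(0)$, and so $\|g'(0)\|\le C$.

Put $W=K_x+K_t$. The functions $e_j,e_j'$, $j\ge1$, are mutually orthogonal
on $(0,4)$. Therefore
$$
\int_0^2W(0,2x)^2dx=\sum_{j\le N}\big(g_j'(0)^2+\g_j^og_j(0)^2\big)
\le C+C\sum_{j\ge1}\ve_j^2\le C.
$$
By Lemma \ref{L3}, $\frac{d}{dy}W(y,2x-y)=v_N(y)K(y,2x-y)$. We integrate
over $y\in[0,x]$ and use $v_N(x)=-2W(x,x)$ to obtain
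$$
|v_N(x)|\le2|W(0,2x)|+C\int_0^x|v_N(y)|\,dy.
$$
Gronwall's inequality gives $\int_0^2|v_N|\,dy\le C$. Thus
$|v_N(x)|\le2|W(0,2x)|+C$, which proves the lemma. \qed

\subsection{Proof of main results}\mbox{}

\noindent{\bf Proof of Theorem \ref{T2}.} \emph{Existence.} By Lemma
\ref{L2}, $D$ is continuous, has no zeros, and $\log|D_N|\to\log|D|$
uniformly. So $v_N\to v$ as distributions. By Lemma \ref{L4},
$v\in L^2(0,2)$ and $v_N\to v$ weakly in $L^2(0,2)$. The last identity in
\eqref{id} gives $D_N(2-x)=D_N(x)$, so $v$ is even.

By Lemma \ref{L3} and (C), every $\g_n$ is an eigenvalue of $v$. Write
$\g_n=\la_{m(n)}(v)$, where $m$ is strictly increasing. By (B),
$\g_{m(n)}^o-\g_n^o$ is bounded. This forces $m(n)=n$ for large $n$, and
hence for all $n$. Now (B) and $\ve_n\to0$ give $\int_0^2v\,dx=0$.

\emph{Uniqueness.} Let $u$ be another real even potential with the
eigenvalues $\g_n$, and put $F(x,\la)=\vp(x,\la,v)-\vp(x,\la,u)$. By (A) and
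\eqref{sym}, for each $x$ the functions $U=F(x,\cdot)$ and
$V=-F(2-x,\cdot)$ satisfy the conditions of Lemma \ref{L1}. So $F=0$, and
the differential equation for $\vp$ gives $u=v$. \qed

\medskip

\noindent{\bf Proof of Proposition \ref{P}.} Write $\la_n=\la_n(\tilde q)$
and $\vp(x,\la)=\vp(x,\la,\tilde q)$. By \eqref{sym} and reflection about
$x=1$, the zeros of $\vp'(1,\cdot)$ are the $\la_n$ with odd $n$, and the
zeros of $\vp(1,\cdot)$ are the $\la_n$ with even $n$. In particular,
$\la_1$ is the lowest eigenvalue of the form
$$
h[y]=\int_0^1(y'^2+qy^2)\,dx,\qquad y\in H^1(0,1),\quad y(0)=0.
$$
The form of $T_q$ is $h[y]+\int_1^\infty y'^2dx$. Given $y$ on $[0,1]$, the
last term can be made arbitrarily small by continuing $y$ linearly to zero
over a long interval. Thus $T_q\ge0$ iff $h\ge0$, that is, iff $\la_1\ge0$.

Let $q\in\cL_+^2$, $k>0$ and $\theta(k)=k-\xi(k)$. We evaluate the constant
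Wronskian $\psi=\{f_+,\vp\}$ at $x=1$ and take complex conjugates:
\begin{equation}\label{th}
\vp'(1,k^2)+ik\vp(1,k^2)=|\psi(k)|e^{i\theta(k)}.
\end{equation}
So $\theta$ is a Pr\"ufer angle. With $\vp_k=\partial_k\vp(x,k^2)$, the
differential equation gives $\{\vp_k,\vp\}'=2k\vp^2$ and
$(\vp\vp')'=\vp'^2+(q-k^2)\vp^2$ on $(0,1)$. Differentiating \eqref{th}, we
obtain
$$
|\psi|^2\theta'=\big(\vp\vp'+k\{\vp_k,\vp\}\big)\big|_{x=1}
=h[\vp]+k^2\int_0^1\vp^2dx>0.
$$
By \eqref{th}, $\theta(k)\in\frac\pi2\Z$ iff $k^2$ is one of the $\la_n$.
Since $\theta$ is strictly increasing, there is an integer $m$ such that
$\theta(\sqrt{\la_n})=\frac\pi2(n+m)$ for all $\la_n>0$. From
$\xi(+\infty)=0$ and (B) we get $m=0$.

It remains to consider $\la_1=0$. Then $\theta$ maps $(0,\sqrt{\la_2})$ into
$(\frac\pi2,\pi)$. Also $\vp'(1,0)=0\ne\vp(1,0)$, so \eqref{th} gives
$\cot\theta(k)=O(k)$ as $k\to+0$. Hence $\theta(0)=\frac\pi2=p_1^o$. \qed

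\medskip

\noindent{\bf Proof of Theorem \ref{T1}.} \emph{Bijection.} Suppose that
$p_n=p_n^o+\frac{\s_o+\s_n}{2p_n^o}\ge0$, and put
$\ve_n=p_n^2-\s_o-\g_n^o$. Then $\ve_n=\s_n+(p_n-p_n^o)^2$. If either $\s$
or $\ve$ is bounded, then $p_n-p_n^o=O(1/n)$. So $\s\in\ell^2$ iff
$\ve\in\ell^2$. By Proposition \ref{P} and (B), $\phi$ therefore maps
$\cL_+^2$ into $\gS_o$.

Let $(\s_o,\s)\in\gS_o$. Then $\g_n=p_n^2-\s_o$ satisfies \eqref{g}. By
Proposition \ref{P}, a potential $q\in\cL^2$ belongs to $\cL_+^2$ and has
these data iff $\tilde q-\s_o$ has zero mean and the eigenvalues $\g_n$.
By Theorem \ref{T2} there is exactly one such $q$, namely
$q=\s_o-2(\log|D|)''$ on $(0,1)$.

\emph{Formula.} Since $D(x)/D(0)>0$, it remains to prove that
\begin{equation}\label{OD}
\Gamma\det\Omega(x)=D(x)/D(0).
\end{equation}
Let first $\g$ be regular. If $\ve_n\ne0$, then $s_n(2)\ne0$, and $w_n$ is
the unique solution of $-w''=\g_nw$ with $w(0)=1$ and $w(2)=(-1)^n$.
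Comparing values at $0$ and $2$, we get $d_n=(-1)^ns_n(2)w_n$. Then
\eqref{id} gives
$$
\Omega_{nj}(x)=\frac{c_n}{p_j^o}M_{nj}(x),\qquad
c_n=\frac{(-1)^n\ve_n}{s_n(2)}.
$$
If $\ve_n=0$, the first equality holds with $c_n=p_n^o$. So the determinant
of the section $\Omega_N(x)$ is a constant multiple of $D_N(x)$. At $x=0$
we have $\Omega_{nj}=\ve_n/(\g_n-\g_j^o)$ for $j\ne n$ and $\Omega_{nn}=1$.
Cauchy's determinant formula gives $\Gamma_N\det\Omega_N(0)=1$, where
$\Gamma_N$ is the part of the product $\Gamma$ with $j\le N$. Hence
$\Gamma_N\det\Omega_N(x)=D_N(x)/D_N(0)$ for large $N$.

We let $N\to\infty$. The factors of $\Gamma$ equal
$$
1-\frac{\ve_n\ve_j}{(\g_n-\g_j)(\g_n^o-\g_j^o)}=1+O\big((j^2-n^2)^{-2}\big),
$$
so the product converges absolutely. For large $n$ we have
$\kappa_n=\sqrt{\g_n}-p_n^o=O(\eta_n)$, and the fraction in \eqref{w} equals
$\tan\kappa_n$. Thus $w_n=\cos p_n^ox+O(\eta_n)$ and
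$w_n'=-p_n^o\sin p_n^ox+O(n\eta_n)$. This gives $\Omega_{nn}=1+O(\eta_n)$ and
$$
|\Omega_{nj}|\le C|\ve_n|\frac{1+n/j}{|n^2-j^2|}
\le C\eta_n\Big(\frac1j+\frac1{|n-j|}\Big),\qquad j\ne n.
$$
By regularity these bounds extend to all $n$ after enlarging $C$. So the
rows of $\Omega-I$ have summable $\ell^2$-norms, $\Omega-I$ is of trace
class, and \eqref{OD} follows.

If $\g$ is not regular, it becomes regular after any small nonzero change
of the finitely many $\g_n$ that equal some $\g_j^o$ with $j\ne n$. By
\eqref{M}, the matrix $M(x)$ depends continuously on these $\g_n$ in the
trace norm, and $D(0)\ne0$. Hence $\Gamma\det\Omega(x)$ has a limit as the
change tends to zero, and this limit is $D(x)/D(0)$. \qed

\end{document}
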